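\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\Bl}{B_{\textnormal{lbl}}}
\newcommand{\Bu}{B_{\textnormal{unl}}}
\newcommand{\pl}{p_{\textnormal{lbl}}}
\newcommand{\pu}{p_{\textnormal{unl}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Factorization and enumeration of $(3+1)$-free posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A poset is $(3+1)$-free if none of its vertices is incomparable to every vertex of some three-element chain.
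Guay-Paquet, Morales and Rowland counted these posets, labelled and unlabelled, by a cubic equation involving the generating function for bicoloured graphs.
We give a short, self-contained proof of their theorem which treats both cases at once.
Cutting a poset in two gives three linear equations, and eliminating two unknowns leaves the cubic.
\end{abstract}

\section{Introduction}\label{sec:intro}

A finite poset is \emph{$(3+1)$-free} if, for each chain $a<b<c$, every other vertex is comparable to at least one of $a$, $b$ and $c$.

These posets are best known from the conjecture of Stanley and Stembridge~\cite{StSt,St} on chromatic symmetric functions, which Hikita~\cite{Hik} proved using a reduction of Guay-Paquet~\cite{GP}.
Their enumeration began with subclasses.
Unlabelled unit interval orders are counted by the Catalan numbers~\cite{WF}, and Lewis and Zhang~\cite{LZ} counted labelled graded $(3+1)$-free posets by means of \emph{bicoloured graphs}.
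These are graphs whose vertices are coloured `bottom' or `top' so that each edge joins the two colours.
The general problem was solved by Guay-Paquet, Morales and Rowland~\cite{GMR1,GMR2}.

To state their theorem, define the formal power series $S(c,t)$ by
\begin{equation}\label{eq:S}
  S = 1+\frac{c}{1+c}\,S^2+t\,S^3 .
\end{equation}
Write $\pu(n)$ for the number of isomorphism classes of $(3+1)$-free posets on $n$ vertices, and $\Bu(x)=1+2x+4x^2+8x^3+17x^4+\cdots$ for the ordinary generating function of bicoloured graphs up to colour-preserving isomorphism. Then
\begin{equation}\label{eq:unl}
  \sum_{n\ge0}\pu(n)\,x^n = S\big(x/(1-x),\ 1-2x-\Bu(x)^{-1}\big).
\end{equation}
Likewise, if $\pl(n)$ counts the $(3+1)$-free posets on $\{1,\dots,n\}$, then
\begin{equation}\label{eq:lbl}
  \sum_{n\ge0}\pl(n)\,\frac{x^n}{n!} = S\big(e^x-1,\ 2e^{-x}-1-\Bl(x)^{-1}\big),
\end{equation}
where $\Bl(x)=\sum_{i,j\ge0}2^{ij}x^{i+j}/(i!\,j!)$ counts labelled bicoloured graphs.

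The original proof rests on a complete structure theory.
In~\cite{GMR1}, a poset is broken into \emph{clone sets} and \emph{tangles}, whose arrangement is an element of a trace monoid, called the \emph{skeleton}.
Skeleta are characterized, put in a normal form and counted through decorated Dyck paths, and tangles are then counted separately.
The full version~\cite{GMR2}, which contains the only complete earlier proof that we know, obtains the tangles as strongly connected components of a digraph, after a series of lemmas on its cycles.

In this paper, we prove \eqref{eq:unl} and \eqref{eq:lbl} without clone sets, tangles, skeleta or lattice paths.
Instead of breaking a poset into its smallest pieces, we remove from it one bicoloured graph, as large as possible.
We never need to describe or count what is left, because the same remainders occur in two other classes, which are counted by the square and the cube of the series we want.
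The remainders can therefore be eliminated.
The only counting principles used are the sum and product rules, so one argument serves for labelled and unlabelled posets.

\begin{remark}
Several ingredients are borrowed, although we prove everything that we use.
The two facts about levels in Section~\ref{sec:layered} go back to Skandera and Reed~\cite{SkR} and to Lewis and Zhang~\cite{LZ}; see \cite[Propositions~3.1 and~3.2]{GMR1}.
The arrows of Section~\ref{sec:fronts} form the auxiliary digraph of~\cite{GMR2}, and our product amounts to concatenating the part listings of~\cite{GP}.
Lemmas~\ref{lem:support} and~\ref{lem:factor} adapt standard facts about heaps of pieces~\cite{CF,Vie} (see also \cite[Section~2.3]{Bac}), and Lemma~\ref{lem:power} is an analogue of the first-passage decomposition of lattice paths.
What we add is the direct arguments for Propositions~\ref{prop:upper} and~\ref{prop:lower}, and the elimination in Theorem~\ref{thm:main}, which together replace the structure theory.
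That theory also describes automorphism groups and interprets the coefficients of $S(c,t)$; we neither use nor reprove those results.
\end{remark}

\noindent\textsc{Outline.}
Section~\ref{sec:layered} equips posets with levels.
Section~\ref{sec:fronts} explains how to cut such a poset in two.
Section~\ref{sec:enum} turns two choices of cut into the formulas above.

\section{Layered posets}\label{sec:layered}

We want vertices to keep their levels when part of a poset is removed, so we make the levels part of the data.

\begin{definition}
A \emph{layering} of a finite poset $W$ is a function $\ell\colon W\to\{1,2,3,\dots\}$ such that
\begin{enumerate}[(i),nosep]
  \item if $a<b$, then $\ell(a)<\ell(b)$; and
  \item if $\ell(a)\le\ell(b)-2$, then $a<b$.
\end{enumerate}
The set $L_i=\ell^{-1}(i)$, which may be empty, is \emph{level} $i$.
A \emph{layered poset} is a $(3+1)$-free poset, possibly empty, together with a layering.
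\end{definition}

Isomorphisms of layered posets are required to preserve levels.
Every subset of a layered poset is a layered poset, with the inherited order and levels.
The layered posets contained in levels $1$ and $2$ are exactly the bicoloured graphs, the edges being the pairs $a<b$.

\begin{lemma}\label{lem:star}
A poset with a layering is $(3+1)$-free if and only if the following holds:
\begin{equation}\label{star}
  \text{if $a<b<c$ lie on consecutive levels and $\ell(d)=\ell(b)$, then $a<d$ or $d<c$.}\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
If $a,b,c,d$ violate \eqref{star}, then $d\ne b$, and by (i) the vertex $d$ is incomparable to $a$, $b$ and $c$.
Conversely, if $d$ is incomparable to each vertex of a chain $a<b<c$, then (i) and (ii) give $\ell(d)-1\le\ell(a)<\ell(b)<\ell(c)\le\ell(d)+1$, so these vertices violate \eqref{star}.
\end{proof}

\begin{definition}
A vertex $a$ \emph{supports} a vertex $b$ if $a<b$ and $\ell(a)=\ell(b)-1$.
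For $k\ge1$, let $\PP_k$ be the class of layered posets in which every vertex $v$ with $\ell(v)>k$ is supported by some vertex.
\end{definition}

Thus $\PP_1\subseteq\PP_2\subseteq\cdots$. The class that we wish to count is the first of these.

\begin{proposition}\label{prop:levels}
Every $(3+1)$-free poset has exactly one layering which makes it a member of $\PP_1$.
\end{proposition}

\begin{proof}
In a member of $\PP_1$, following supports down from $v$ gives a chain of $\ell(v)$ vertices, and by (i) no chain ending at $v$ is longer.
So $\ell(v)$ must be the number of vertices in a longest chain ending at $v$.

Conversely, define $\ell$ in this way.
Then (i) holds, and a longest chain ending at $v$ meets each of the levels $1,\dots,\ell(v)$, so $v$ is supported if $\ell(v)>1$.
For (ii), suppose that $\ell(d)\le\ell(c)-2$, and let $a<b<c$ be the end of a longest chain to $c$.
The vertex $d$ is equal or comparable to one of $a,b,c$, and it is greater than none of them, as $\ell(d)\le\ell(a)$.
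Hence $d<c$.
\end{proof}

\section{Fronts}\label{sec:fronts}

In this section, we describe the places at which a layered poset can be cut without losing information.

\begin{definition}
For vertices $a\in L_i$ and $b\in L_{i+1}$, draw an arrow $a\to b$ if $a<b$, and an arrow $b\to a$ otherwise.
A \emph{front} is a set of vertices which no arrow enters from outside.
\end{definition}

\begin{example}\label{ex:small}
Let $W\in\PP_1$ have levels $\{a_1,a_2\}$, $\{b_1,b_2\}$, $\{c\}$ and covering relations $a_1<b_1<c$, $a_1<b_2$, $a_2<b_2$, $a_2<c$.
Its arrows are $a_1\to b_1\to a_2\to b_2$, $b_1\to c\to b_2$ and $a_1\to b_2$.
The nonempty fronts contained in the first two levels are $\{a_1\}$, $\{a_1,b_1\}$ and $\{a_1,b_1,a_2\}$.
\end{example}

A subset $Q$ of a layered poset, with complement $R$, is a front exactly when all $q\in Q$ and $r\in R$ satisfy
\begin{equation}\label{eq:cross}
  q<r \iff \ell(q)\le\ell(r)-1,
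  \qquad\qquad
  r<q \iff \ell(r)\le\ell(q)-2 .
\end{equation}
Indeed, for vertices on adjacent levels this says that $q\to r$, and for all other pairs it follows from (i) and (ii).

\begin{definition}
Let $Q$ and $R$ be layered posets on disjoint vertex sets.
Their \emph{product} $QR$ is their union, with the given levels, the given relations inside $Q$ and inside $R$, and the relations \eqref{eq:cross} between them.
\end{definition}

\begin{lemma}\label{lem:support}
The product $QR$ is a layered poset.
Let $h$ be the highest occupied level of $Q$, with $h=0$ if $Q$ is empty. Then
\[
  QR\in\PP_k \iff Q\in\PP_k \ \text{ and }\ R\in\PP_{\max(k,\,h+1)} .
\]
\end{lemma}

\begin{proof}
The relation $<$ on $QR$ satisfies (i) and (ii), and these imply that it is irreflexive and transitive.
A violation of \eqref{star} would give a cycle $a\to b\to c\to d\to a$.
No arrow goes from $R$ to $Q$, so these four vertices would all lie in $Q$ or all in $R$, where \eqref{star} holds.
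Hence $QR$ is a layered poset, by Lemma~\ref{lem:star}.

No vertex of $R$ supports a vertex of $Q$, so $QR\in\PP_k$ requires $Q\in\PP_k$.
Assume that $Q\in\PP_k$.
Then $Q$ meets every level $i$ with $k\le i\le h$, so every $r\in R$ with $k<\ell(r)\le h+1$ is supported from $Q$.
A vertex $r\in R$ with $\ell(r)>h+1$ can be supported only from $R$.
This gives the stated condition on $R$.
\end{proof}

Let $J$ be a set of positive integers.
We say that a set of vertices \emph{lies in} $J$ if all of their levels belong to $J$, and that a layered poset is \emph{$J$-reduced} if it has no nonempty front lying in $J$.

\begin{lemma}\label{lem:factor}
Every layered poset $W$ factors uniquely as $W=QR$, where $Q$ lies in $J$ and $R$ is $J$-reduced.
\end{lemma}

\begin{proof}
A union of fronts is a front, so $W$ has a largest front $Q$ lying in $J$. Let $R=W\setminus Q$.
If $F$ is a front of $R$ lying in $J$, then $Q\cup F$ is a front of $W$ lying in $J$, so $F$ is empty.
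This proves existence.
If $W=Q'R'$ is any such factorization, then $Q'\subseteq Q$.
Moreover $Q\cap R'$ is a front of $R'$ lying in $J$, so it is empty, and $Q'=Q$.
\end{proof}

\begin{example}
For $J=\{1,2\}$, the poset of Example~\ref{ex:small} has factors $Q=\{a_1,a_2,b_1\}$ and $R=\{b_2,c\}$.
The vertex $c$ has no support in $R$, so $R$ belongs to $\PP_3$ but not to $\PP_2$.
\end{example}

We will use Lemma~\ref{lem:factor} for two sets $J$, and we need one fact about each.

\begin{proposition}\label{prop:upper}
A layered poset $W$ is $\{2,3,\dots\}$-reduced if and only if $W\in\PP_1$.
\end{proposition}

\begin{proof}
A front contains all supports of its vertices, so in a member of $\PP_1$ every nonempty front meets level $1$.

For the converse, let $G$ be the set of vertices $v$ at which there ends a chain meeting each of the levels $1,\dots,\ell(v)$. Note that $L_1\subseteq G$.
We claim that if $c\in G$ and $c\to d$, then $d\in G$.
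This is clear if $c$ supports $d$ or if $d\in L_1$.
Otherwise $\ell(c)=\ell(d)+1\ge3$ and $d\not<c$.
If the chain for $c$ ends with $a<b<c$, then $a\in G$, and $a$ supports $d$ by \eqref{star}. This proves the claim.
Hence $W\setminus G$ is a front lying in $\{2,3,\dots\}$.
If $W$ is reduced, then $W=G$, and so $W\in\PP_1$.
\end{proof}

\begin{proposition}\label{prop:lower}
The only $\{1,2\}$-reduced member of $\PP_1$ is the empty poset.
\end{proposition}

\begin{proof}
Let $W\in\PP_1$ be nonempty.
Let $N$ be the set of vertices $d\in L_2$ such that $d\not<c$ for some $c\in L_3$.
We show that
\[
  F=\{a\in L_1 : a<d \text{ for all } d\in N\}\ \cup\ (L_2\setminus N)
\]
is a nonempty front.

By construction, no arrow enters $F$ from $L_3$ or from $N$.
It remains to consider an arrow $a\to b$ with $a\in L_1$ and $b\in L_2\setminus N$.
Given $d\in N$, choose $c\in L_3$ with $d\not<c$.
Then $a<b<c$, so $a<d$ by \eqref{star}.
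Thus $a\in F$, and $F$ is a front.

If $L_3$ is empty, then $F=W$.
Otherwise, choose $c\in L_3$ greater than as few vertices of $L_2$ as possible, and follow supports to get a chain $a<b<c$ with $a\in L_1$.
We check that $a\in F$. Let $d\in N$, say $d\not<c'$ with $c'\in L_3$.
If $d\not<c$, then $a<d$ by \eqref{star}.
If $d<c$, then by the choice of $c$ some $e\in L_2$ satisfies $e<c'$ and $e\not<c$.
Now \eqref{star} for the chain $a<b<c$ gives $a<e$, and \eqref{star} for the chain $a<e<c'$ gives $a<d$.
\end{proof}

\section{Enumeration}\label{sec:enum}

Throughout this section, $x$ marks vertices, and one of two conventions is fixed.
Either all series are ordinary generating functions for isomorphism classes, or all are exponential generating functions for labelled objects.
Let $A$, $B$ and $P$ count finite sets, bicoloured graphs and $(3+1)$-free posets, respectively, so that $A=1/(1-x)$ or $A=e^x$.
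All three series have constant term $1$.
Each class $\PP_k$ also has a generating function, since a member with $n$ vertices occupies no level beyond $k+n$.

Under both conventions, the product rule applies to the factorization of Lemma~\ref{lem:factor}.
In the labelled case, the labels are split arbitrarily between the two factors.
In the unlabelled case, the uniqueness of the factorization and the rule \eqref{eq:cross} show that two layered posets are isomorphic exactly when their corresponding factors are.

\begin{lemma}\label{lem:power}
The generating function for $\PP_k$ is $P^k$.
\end{lemma}

\begin{proof}
The case $k=1$ is Proposition~\ref{prop:levels}.
For $k\ge2$, take $J=\{2,3,\dots\}$ in Lemma~\ref{lem:factor}.
By Proposition~\ref{prop:upper}, every layered poset is uniquely a product $QR$ in which $Q$ avoids level $1$ and $R\in\PP_1$.
By Lemma~\ref{lem:support}, such a product is in $\PP_k$ exactly when $Q$ is.
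Lowering all levels by one identifies the members of $\PP_k$ which avoid level $1$ with the members of $\PP_{k-1}$.
By induction, $\PP_k$ is counted by $P^{k-1}\cdot P$.
\end{proof}

The other choice of $J$ now gives the cubic equation.

\begin{theorem}\label{thm:main}
Under either convention,
\[
  P = 1+\big(1-A^{-1}\big)P^2+\big(2A^{-1}-1-B^{-1}\big)P^3 .
\]
\end{theorem}

\begin{proof}
First, sort the bicoloured graphs by their highest occupied level $h$.
Those with $h=0$, $1$, $2$ are counted by $1$, $A-1$, $B-A$, respectively, and all of them belong to $\PP_2$ and $\PP_3$.
A bicoloured graph consists of its set of isolated top vertices together with a bicoloured graph in $\PP_1$, so the bicoloured graphs in $\PP_1$ are counted by $B/A$.
Among these, the ones with $h=0$, $1$, $2$ are counted by $1$, $A-1$, $B/A-A$.

Let $X_k$ count the $\{1,2\}$-reduced members of $\PP_k$.
By Lemmas~\ref{lem:support} and~\ref{lem:factor}, the members of $\PP_k$ are obtained, once each, as the products $QR$ of a bicoloured graph $Q\in\PP_k$, with highest occupied level $h$, and a $\{1,2\}$-reduced $R\in\PP_{\max(k,h+1)}$.
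Taking $k=1,2,3$ and using Lemma~\ref{lem:power}, we get
\begin{align*}
  P   &= X_1+(A-1)\,X_2+(B/A-A)\,X_3,\\
  P^2 &= A\,X_2+(B-A)\,X_3,\\
  P^3 &= B\,X_3.
\end{align*}
By Proposition~\ref{prop:lower}, $X_1=1$.
Subtracting $1-A^{-1}$ times the second equation from the first removes $X_2$ and leaves
\[
  P-\big(1-A^{-1}\big)P^2 = 1+(2B/A-B-1)\,X_3 .
\]
Substituting $X_3=P^3/B$ completes the proof.
\end{proof}

\begin{corollary}[Guay-Paquet, Morales and Rowland~\cite{GMR1,GMR2}]
Unlabelled and labelled $(3+1)$-free posets are counted by \eqref{eq:unl} and \eqref{eq:lbl}, respectively.
\end{corollary}

\begin{proof}
Put $c=A-1$ and $t=2A^{-1}-1-B^{-1}$.
Both series have constant term $0$.
Hence $S(c,t)$ is a well-defined power series in $x$, and it is the only one satisfying \eqref{eq:S}, since that equation determines each coefficient from the earlier ones.
As $c/(1+c)=1-A^{-1}$, Theorem~\ref{thm:main} gives $P=S(c,t)$.
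This is \eqref{eq:unl} when $A=1/(1-x)$ and $B=\Bu(x)$, and it is \eqref{eq:lbl} when $A=e^x$ and $B=\Bl(x)$.
\end{proof}

\begin{remark}
Every bijection above commutes with relabelling the vertices, so it is an isomorphism of species~\cite{BLL}.
Cycle index series respect sums and products of species.
Theorem~\ref{thm:main} therefore holds unchanged for cycle index series, with $A=\exp\big(\sum_{i\ge1}x_i/i\big)$.
The existence of such an extension was noted by Bergeron; see the end of \cite[Section~4]{GMR1}.
\end{remark}

\end{document}
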